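# Quantum Interference in the Twiston Resistivity of Single Wall Carbon Nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intrinsic resistivity of an armchair nanotube is usually computed by treating successive collisions with thermal twistons as independent. We show that this is not exact, however weak the coupling. At weak coupling the tube is equivalent to the Chalker–Coddington network, with the electron energy as a second coordinate, and thermal equilibrium places it at the quantum Hall transition. We obtain in closed form the leading interference corrections to the bulk resistivity and to the resistance of a finite tube, for any ratio of twiston frequency to scattering rate. One quarter of the frozen lattice correction survives at weak coupling. We also prove, to all orders in multiple scattering, that the conductance of the network tends to zero with length, but more slowly than any exponential. If the critical conductivity is finite, as numerical work indicates, the resistivity of a long coherent tube is proportional to temperature. Its slope is the golden rule value times a pure number, which we do not compute.

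---

An armchair carbon nanotube is a one dimensional metal whose low energy electrons are backscattered by a single acoustic branch, the torsional mode or twiston. Kane *et al.* [1] showed that the twistons involved are classical far below the Debye temperature, and obtained from the golden rule a resistivity proportional to $T$. The theory has since been extended to other wrappings [2] and to interacting electrons [3,4], in each case at second order in the coupling to the lattice. In one dimension this order is not obviously sufficient, since a frozen snapshot of the twist would localize the electrons within a few mean free paths [5,6]. Lattice motion is expected to remove the interference [7], and simulations of vibrating chains give approximately the Drude value at high phonon frequency [8].

Here we study the model of Ref. [1] with both multiple scattering and lattice motion retained. We find that a definite part of the interference survives, because an electron can reabsorb a twiston from the same mode into which it emitted one. A related persistence of interference is known for dispersionless phonons [9]. For thermal twistons the surviving part raises the resistance above the golden rule value at leading order, but a topological obstruction prevents it from localizing the electrons.

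We consider an $[N,N]$ tube and, as in Ref. [1], neglect interactions between the electrons. Each of the four spin and band species has the Hamiltonian

$$H=-i\hbar v_F\sigma_z\partial_x+\lambda\,\nabla\theta(x,t)\,\sigma_x ,\tag{1}$$

where $\sigma_z=\pm1$ labels right and left movers and $\theta$ is the twist angle. For twistons of velocity $v_t$ and modulus $C_t$, held in equilibrium, $\nabla\theta$ is Gaussian with

$$\langle\nabla\theta(x,t)\nabla\theta(0,0)\rangle=\frac{k_BT}{2C_t}\left[\delta(x-v_tt)+\delta(x+v_tt)\right].\tag{2}$$

The golden rule then gives the backscattering length and resistivity

$$\ell=v_F\tau=\frac{\hbar^2v_F^2C_t}{\lambda^2k_BT},\qquad \rho_0=\frac{h}{4e^2\ell}.\tag{3}$$

Refs. [1,3,4] quote twice this $\rho_0$. We keep the value that follows from equipartition, Eq. (2), and express all results in terms of $\ell$ and $\rho_0$.

An electron of energy $\epsilon=\hbar v_Fk$ couples to twistons of frequency $\omega=2|k|v_t$. For a tube of length $L$ we define

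$$\alpha=\frac{\hbar}{\tau k_BT}=\frac{\lambda^2}{\hbar v_FC_t},\qquad \Omega=\omega\tau=\frac{2v_t}{\alpha v_F}\frac{|\epsilon|}{k_BT},\qquad s=\frac L\ell .\tag{4}$$

Both $\alpha$ and $v_t/v_F$ are of order $10^{-2}$. We work to leading order in these two parameters, at arbitrary $\Omega$ and $s$. The frozen lattice is $\Omega=0$. Weak coupling, $\alpha\ll v_t/v_F$, is the limit $\Omega\to\infty$, where the golden rule would be expected to become exact.

Write the wave function as $e^{\pm ikx-i\epsilon t/\hbar}\phi_\pm$, and keep the Fourier components of the twist near $\pm2k$. The other components give corrections of order $1/k\ell\sim\alpha$. The envelopes of the two twiston waves move a distance $v_t\tau\ll\ell$ between collisions, so they are static at this order, while their carrier frequency must be kept. In units $\ell=\tau=1$,

$$i(\partial_t+\partial_x)\phi_+=\Delta^*\phi_-,\qquad i(\partial_t-\partial_x)\phi_-=\Delta\phi_+,\qquad \Delta=\eta_+(x)e^{-i\Omega t}+\eta_-(x)e^{i\Omega t}.\tag{5}$$

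Here $\eta_\pm$ are independent complex white noises of strength $1/2$, one for each direction of twiston propagation. Thus $\langle\Delta\Delta\rangle=0$ and

$$\langle\Delta(x,t)\Delta^*(0,0)\rangle=\delta(x)\cos\Omega t .\tag{6}$$

We begin with the bulk conductivity. Let $C(t)$ be the autocorrelation function of $\sigma_z$, and $\tilde C(z)$ its Laplace transform. The conductivity at imaginary frequency $z$ is $2\tilde C(z)/\rho_0$, averaged over the thermal window of energies. If $\Phi$ is the autocorrelation function of $\dot\sigma_z$, then $z^2\tilde C=z-\tilde\Phi$.

A term in the expansion of $\Phi$ is an electron line running from time $0$ to $t$ and back, along which $\Delta$ and $\Delta^*$ alternate. Noncrossing contractions join vertices at equal times, and sum to the Drude form $\tilde C=1/(z+2)$ for every $\Omega$. With four vertices, a crossing would join $\Delta$ to $\Delta$ and so vanishes. With six there is exactly one crossed contraction, which joins opposite vertices.

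Let $t_1,\dots,t_6$ be the signed durations of the six segments, which sum to zero. Since the direction of motion alternates, Eq. (6) supplies the factor

$$\delta(t_1-t_2+t_3)\,\delta(t_2-t_3+t_4)\,\delta(t_3-t_4+t_5).$$

This imposes $t_2=t_1+t_3$ and $t_{i+3}=-t_i$, with unit Jacobian. Time ordering then requires $t_1=x>0$ and $t_3=y>0$. The diagram describes a closed orbit of duration $2(x+y)$ traversed in its two senses, with contracted vertices separated in time by $2x$, $2y$ and $2(x+y)$. The two vertices $\dot\sigma_z$ contribute a factor $4$, and the other four contribute $(-i)^2i^2=1$. Hence

$$\delta\tilde\Phi=4\int_0^\infty\!dx\int_0^\infty\!dy\;e^{-2z(x+y)}D(x,y),\tag{7}$$

$$\begin{aligned}D(x,y)&=\cos2\Omega x\,\cos2\Omega y\,\cos2\Omega(x+y)\\&=\tfrac14\left[1+\cos4\Omega x+\cos4\Omega y+\cos4\Omega(x+y)\right].\end{aligned}\tag{8}$$

With $w=2\Omega/z$, the integrals give

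$$\frac1{\tilde C(z)}-z=2+\frac1{4z^2}\left[1+\frac{3+w^2}{(1+w^2)^2}\right]+O(z^{-3}).\tag{9}$$

This also determines the dc resistivity in a simple model of phase breaking. Suppose that additional collisions, occurring at a Poisson rate $1/\tau_\phi$, preserve the direction of motion and redraw the energy from the thermal window, so that the electron afterwards meets independent twistons. Summing over the number of such collisions replaces the time integral of $C$ by $\tilde C/(1-z\tilde C)$, evaluated at $z=\tau/\tau_\phi$. We thus obtain

$$\rho=\rho_0\left\{1+\frac{\tau_\phi^2}{8\tau^2}\left[1+\overline{\frac{3+4\omega^2\tau_\phi^2}{(1+4\omega^2\tau_\phi^2)^2}}\right]+O\!\left(\frac{\tau_\phi^3}{\tau^3}\right)\right\},\tag{10}$$

where the bar denotes the thermal average. Corrections of order $(\tau_\phi/\tau)^2$ are familiar for static impurities [10]. The new feature is that the bracket falls from $4$ at $\omega=0$ only to $1$ at $\omega=\infty$. However fast the lattice oscillates, a quarter of the correction remains.

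To understand this, and to treat a finite tube, we expand in sidebands of energy $\epsilon+n\hbar\omega$:

$$\phi_+=\sum_{n\ \rm even}\psi_n(x)e^{-in\Omega(t-x)},\qquad \phi_-=\sum_{m\ \rm odd}\psi_m(x)e^{-im\Omega(t+x)}.$$

Equation (5) becomes

$$i\partial_x\psi_n=\sum_{m=n\pm1}V_{mn}^*\psi_m,\qquad -i\partial_x\psi_m=\sum_{n=m\pm1}V_{mn}\psi_n,\qquad V_{n\pm1,n}=\eta_\pm e^{i(2n\pm1)\Omega x}.\tag{11}$$

This is a static array of one way wires with alternating directions. Let $S$ be its scattering matrix on $0<x<s$. Let $\mathsf r,\mathsf t$ be the reflection and transmission blocks for incidence from the left, and $\mathsf r',\mathsf t'$ those for incidence from the right. Put

$$A=1-\mathsf r^\dagger\mathsf r=\mathsf t^\dagger\mathsf t,\qquad B=1-\mathsf r\mathsf r^\dagger=\mathsf t'\mathsf t'^\dagger .$$

Invariance of the ensemble under translations in time and in $n$ makes $\langle A\rangle$ and $\langle B\rangle$ equal to $\mathcal T$ times the identity, where $\mathcal T$ is the mean transmission probability. The conductance is $(4e^2/h)\overline{\mathcal T}$ [11].

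A slice added on the left, with reflection matrix $\delta\mathsf r$, changes $\mathsf r'$ by $\mathsf t\,\delta\mathsf r\,\mathsf t'$. The term of second order in $\delta\mathsf r$ has zero mean. Writing $U_\pm$ for the shift $n\to n\pm1$ and $\rm tr$ for the trace per channel, we obtain the exact relation

$$-\frac{d\mathcal T}{ds}=\frac12\sum_\pm{\rm tr}\langle AU_\pm^\dagger BU_\pm\rangle=\mathcal T^2+X,\tag{12}$$

where $X$ is the connected part of the average. Dropping $X$ gives the Boltzmann result $\mathcal T=1/(1+s)$.

To lowest order $\mathsf r=i\int V\,dx$ is Gaussian, and $X$ consists of one Wick contraction. It involves three shifts $\mu_0,\mu_1,\mu_2=\pm1$, each with weight $1/2$. The first belongs to the slice, and the others to scattering points $x$ and $y$. The phases in Eq. (11) add to $2\Omega[\mu_0(x-y)+\mu_1y-\mu_2x]$. Summing over the shifts gives $X=\int_0^s\!\int_0^sD(x,-y)\,dx\,dy+O(s^3)$. The resistance $R=h/4e^2\mathcal T$ at given $\Omega$ therefore obeys

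$$\frac{dR}{dL}=\rho_0\left\{1+\frac{s^2}4\left[1+\frac{\sin4\Omega s}{2\Omega s}+\left(\frac{\sin2\Omega s}{2\Omega s}\right)^2\right]+O(s^3)\right\}.\tag{13}$$

At $\Omega=0$ this gives $\mathcal T=1/(1+s)-s^3/3+\dots$, in agreement with the known solution for static disorder [12]. At weak coupling it gives

$$\mathcal T=\frac1{1+s}-\frac{s^3}{12}+O(s^4).\tag{14}$$

The origin of the surviving term is now visible. By Eq. (11), the covariance between two different bonds either vanishes or oscillates in $x$ at a multiple of $4\Omega$. As $\Omega\to\infty$ these covariances drop out of every order of the expansion, by the Riemann–Lebesgue lemma. The bonds become *independent static white noises* of strength $1/2$, and repeated scattering on one bond remains coherent. The factor of one quarter is $2\times(1/2)^3$, from three contractions on either of two bonds.

This array is the Chalker–Coddington network [13] in its anisotropic continuum form [14,15]. Its two quantum Hall phases correspond to stronger even or stronger odd bonds. In the tube these two sets of bonds are the two directions of twiston propagation, so equilibrium places the system exactly at the transition. Connections between driven disordered chains and the plateau transition have been found for charge pumps [16,17]. Here neither a drive nor any tuning is needed.

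Our all orders result is that, for this network,

$$\lim_{s\to\infty}\mathcal T(s)=0,\qquad \lim_{s\to\infty}\frac1s\ln\mathcal T(s)=0 .\tag{15}$$

For the frozen lattice the second limit is $-1/4$ [12].

Marston and Tsai [15] argued that the network is critical by applying the Lieb–Schultz–Mattis construction to truncated spin chains and assuming continuity in the truncation. Dynamical delocalization has been proved for random Landau Hamiltonians [18]. Neither result gives Eq. (15), because spreading in the plane could take place along $n$ alone, as it does in an adiabatic pump [16]. We therefore give a direct proof.

Our tool is averaging over phases [19]. Insert a phase factor $\zeta$ at one point of one wire. It can be gauged into the bonds downstream and into the outgoing channel, so it does not alter the statistics of any probability. Summing over repeated passages through the point gives

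$$S(\zeta)=S(0)+\frac{\zeta\,b\,a}{1-\zeta\kappa}.\tag{16}$$

The row $a$, the column $b$ and the number $\kappa$ are the amplitudes from the ends to the point, from the point to the ends, and from the point to itself. All are computed with the point absorbing, that is, at $\zeta=0$. Any other amplitude has the same form. Averaging over $\zeta$ thus turns the point into an absorber, with three consequences.

(a) Adding absorbers is a conditional average of the amplitudes, so it cannot raise a mean intensity. When unit flux enters every channel incoherently, the intensity at a point, averaged over its phase, is $\|a\|^2/(1-|\kappa|^2)\le1$.

(b) Absorbers on all wires at one $x$ act as an end of the tube. As an end recedes, amplitudes between fixed points are therefore bounded martingales. The flux from a fixed source to the ends is the complement of absorbed fluxes, so it is a bounded supermartingale. By transposition, so is the flux from the ends to a fixed absorber. All these quantities converge almost surely.

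(c) Closely spaced absorbers along wire $0$ eliminate that wire and leave an intensity loss at rate $1/2$ on wires $\pm1$. Indeed, a segment of length $\delta$ contributes this mean loss, together with fluctuations of variance $O(\delta^2)$ that are independent between segments. The resulting matrix $S^c$ is the average of $S$ over the phases and bonds of wire $0$. It consists of two *independent* blocks, $n>0$ and $n<0$.

Let $F$ be the mean total flux absorbed by wire $0$ in (c), and let $\mathcal N(x)$ be the mean intensity on wire $1$. With $\|\cdot\|$ the Hilbert–Schmidt norm,

$$F=\langle\|S-S^c\|^2\rangle=1+\int_0^s\mathcal N(x)\,dx\le1+s .\tag{17}$$

The bound on absorbed flux also shows that the infinite array is well defined. With absorbing wires at $\pm M$, the matrix $S$ is a martingale in $M$. The loss from any one channel is bounded by a summable function of its distance to those wires, so the limit exists and is unitary. We write $p_j=p_{-j}=\langle|\mathsf r_{j0}|^2\rangle$ for odd $j$.

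We first show that $\mathcal T\to0$. Attach on the left an independent piece of unit length, whose reflection matrix from the right is $\tilde{\mathsf r}$. Then $\mathsf r'$ becomes

$$\mathsf r'+\mathsf t\tilde{\mathsf r}\mathsf t'+\mathsf t\tilde{\mathsf r}\mathsf r\tilde{\mathsf r}\mathsf t'+\dots$$

These terms are orthogonal on average, because the phase of $\tilde{\mathsf r}$ on each wire is random. Keeping the first two gives

$$\mathcal T(s)-\mathcal T(s+1)\ge\sum_jp_j(1)\,\langle A_{00}B_{jj}\rangle .\tag{18}$$

Every $p_j(1)$ is positive, since $p_j$ is nondecreasing in length and begins with a positive multiple of $s^{|j|}$. The left side of Eq. (18) tends to zero. The limits provided by (b) therefore satisfy $\langle A_{00}B_{jj}\rangle=0$ for every odd $j$. Averaging over $j$ with the ergodic theorem gives $\mathcal T(\infty)^2=0$.

We next show that $F/s\to0$, which excludes free propagation along the energy axis. Fix a cross section $x$ and put independent phases $\zeta_n$ on it. Let $S_k$ be the scattering matrix when the points $n\le k$ of this cross section are absorbing. In that arrangement let $I_k$ be the flux reaching point $k$ from the ends, and $E_k$ the probability of escape from point $k$ to the ends. Let $K^k_{mn}$ be the amplitude from point $n$ to point $m$, for $m,n\le k$.

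By Eq. (16) the differences $S_{k-1}-S_k$ are orthogonal on average, and $\langle\|S_{k-1}-S_k\|^2\rangle\ge\langle I_kE_k\rangle$. When they act on one incoming channel, their mean square norms sum to at most the probability of reaching the cross section. Translation invariance lets us exchange the sum over $k$ for the sum over channels, giving

$$\langle I_0E_0\rangle+\langle I_1E_1\rangle\le\mathcal T(x)+\mathcal T(s-x).\tag{19}$$

Now let both ends recede. The limiting variables obey $I_kE_k=0$ almost surely.

The limiting amplitudes $K^k_{k,k-1}$ and $K^k_{k-1,k}$ are almost surely nonzero. Each is bounded and analytic in the $\zeta_n$ with $n>k$. At $\zeta_n=0$ it reduces to a nearest neighbor reflection amplitude of a half tube, such as $\mathsf r_{10}$. Jensen's inequality gives $\langle\ln|K|\rangle_\zeta\ge\ln|\mathsf r_{10}|$, and this passes to the limit by Fatou's lemma. As the far end recedes, $d\mathsf r=i\,\mathsf t'V\mathsf t\,ds$ in the Itô sense. Hence $\mathsf r_{10}$ is a bounded conformal martingale, that is, a time changed planar Brownian motion [20]. Its clock starts at the positive rate $1/2$. Planar Brownian motion never returns to its starting point, so $\mathsf r_{10}(\infty)\ne0$.

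Let $b_{k-1}$ and $b_k$ be the escape amplitudes from points $k-1$ and $k$ in the arrangement $S_k$. Reopening point $k$ gives

$$E_{k-1}=\left\|b_{k-1}+\frac{\zeta_kK^k_{k,k-1}}{1-\zeta_kK^k_{kk}}\,b_k\right\|^2 .\tag{20}$$

The inner products of the $b$'s converge by (b) and polarization, so this relation persists in the limit. If $E_k=\|b_k\|^2>0$, the right side vanishes for at most one value of $\zeta_k$. Thus $E_k>0$ implies $E_{k-1}>0$ almost surely.

The probabilities of these events have period two in $k$, so the events all coincide. By ergodicity they have probability $0$ or $1$. Transposition combined with reflection of $x$ exchanges $I$ and $E$, so the same holds for $I_k$, and $\langle I_k\rangle=\langle E_k\rangle$. Since $I_kE_k=0$, both vanish.

When wire $0$ is absorbing, adding the absorbing points $n\le0$ changes nothing on wire $1$. By (a), $\mathcal N(x)$ is therefore at most the mean intensity at point $1$ in the arrangement $S_0$. Using $1-|K^1_{11}|^2\ge|K^1_{01}|^2$, we find

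$$\mathcal N(x)\le\left\langle\min\left(1,\ I_1/|K^1_{01}|^2\right)\right\rangle\to0\tag{21}$$

as $x$ and $s-x$ grow. Equation (17) then gives $F/s\to0$.

It remains to bound $\mathcal T$ below in terms of $F$. The idea is that a nearly unitary $\mathsf r$ carries a topological index, which an average symmetry forces to fluctuate from place to place [21]. We measure that index by the signature of a finite matrix, following Loring and Schulz-Baldes [22].

Let $\Gamma=\mathsf r+\mathsf r^\dagger$, acting on all wires, and let $\Gamma^c$ be the same matrix built from $S^c$. Then $\Gamma$ anticommutes with $\Pi=(-1)^n$, and $1-\Gamma^2=A\oplus B$. For $W$ a power of $4$, take the windows $\Lambda=[-3W,3W]$ and $\Lambda_\pm=\pm[W,3W]$, and define

$$Q=\sum_{n\in\Lambda}\sum_m|\Gamma_{mn}|^2\min\!\left(1,\frac{(m-n)^2}{W^2}\right)+\sum_{n\in\Lambda}(1-\Gamma^2)_{nn}+\sum_\pm\|(\Gamma-\Gamma^c)_{\Lambda_\pm}\|^2 .\tag{22}$$

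For each odd $j$, there are $(|j|+1)/2$ elements $\mathsf r_{n+j,n}$ that touch or straddle wire $0$. These vanish in $S^c$, so $\sum_j|j|p_j\le2F$. Now sum $\langle Q\rangle$ over $W=4,4^2,\dots,4^J$. Since $6W+1\le7W$ and $\sum_W\min(W,j^2/W)\le8|j|/3$, the first term contributes at most $112F/3$. The windows $\Lambda_\pm$ for different $W$ are disjoint, so the third contributes at most $2F$. For at least one of these $W$, therefore,

$$\langle Q\rangle\le\frac{40F}J+7\cdot4^J\,\mathcal T .\tag{23}$$

On the other hand, $Q$ cannot always be small. For real $n_0\in[-2W,2W]$, let $\varphi_n$ rise linearly from $-\pi/2$ at $n_0-W$ to $\pi/2$ at $n_0+W$, and be constant outside that interval. Put $f=\sin\varphi$ and $g=\cos\varphi$. Between sites $m$ and $n$, each changes by at most $2\min(1,|m-n|/W)$. Let $0\le\chi\le1$ be supported in $\Lambda$ and equal to $1$ wherever $g\neq0$. Consider the Hermitian matrix

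$$Z=\chi\Gamma\chi+\Pi f\tag{24}$$

on $\Lambda$. For a unit vector $u$,

$$\|\chi\Gamma\chi u\|\ge\|g\Gamma\chi u\|\ge\|\Gamma gu\|-2\sqrt Q\ge\|gu\|-3\sqrt Q .$$

The cross term in $Z^2$ is $\Pi\chi[f,\Gamma]\chi$, whose norm is at most $2\sqrt Q$. Since $f^2+g^2=1$,

$$\|Zu\|^2\ge1-8\sqrt Q .\tag{25}$$

Suppose $Q\le1/100$. Then every eigenvalue of $Z$ exceeds $0.4$ in modulus, so its signature does not depend on $n_0$ or $\chi$. Take $n_0=\pm2W$ and let $\chi$ be the indicator of $\Lambda_\pm$. The remaining $4W$ sites contribute alternating signs, which cancel. Hence the two matrices $(\Gamma+\Pi f)_{\Lambda_\pm}$ have equal signatures. This common signature is nonzero, because their dimension $2W+1$ is odd. Replacing $\Gamma$ by $\Gamma^c$ moves their eigenvalues by at most $0.1$ and leaves the signatures unchanged.

Let $\nu_\pm$ be the signatures of $(\Gamma^c+\Pi f)_{\Lambda_\pm}$, which are independent by (c). Let $P$ be the probability that $Q>1/100$. Because all bonds have equal strength, reflection about wire $2W$ is a symmetry of the ensemble. It reverses $f$, and conjugation by $\Pi$ reverses $\Gamma$. The signature of $(\Gamma+\Pi f)_{\Lambda_+}$ is thus distributed symmetrically about zero, and likewise for $\Lambda_-$.

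It follows that the events $\nu_+>0$ and $\nu_-<0$ each have probability at least $\tfrac12-P$. They can occur together only if $Q>1/100$. So either $P\ge\tfrac12$ or $P\ge(\tfrac12-P)^2$, and in both cases $P>1/8$. Thus $\langle Q\rangle>1/800$ for every $W$. Choosing $J=\lceil64000F\rceil$ in Eq. (23), and using $F\ge1$, we find

$$\mathcal T\ge\frac{4^{-J}}{11200}\ge\exp(-10^5F).\tag{26}$$

We have not tried to optimize the constant. Together with $F/s\to0$, this proves Eq. (15).

The network contains no parameter other than $s$. At weak coupling the conductance is therefore a single function of $LT$, the same at every doping for which the twistons are classical. Numerical studies find a finite conductivity at the plateau transition, between about $0.5$ and $0.6\,e^2/h$ [23,24]. If the anisotropic network shares this critical behavior, as is generally accepted, then $\mathcal T\simeq1/c_*s$ at large $s$, and

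$$\rho=c_*\rho_0\propto T,\tag{27}$$

with $c_*$ independent of temperature, radius, doping and coupling. Unlike Eqs. (10), (13) and (15), this statement is conditional, since we have not proved Ohm's law. Nor have we determined $c_*$, or excluded $c_*=1$. The numerical values do not fix it, because they refer to the geometric mean of the conductivities along $x$ and $n$.

The parameters of Ref. [1] for a [10,10] tube are $\hbar v_F=5.3$ eV Å, $\hbar v_t=0.09$ eV Å, $C_t=1.8\times10^4$ eV Å and $\lambda=29$ eV Å. They give $\alpha=0.009$, $\ell=2.3\ \mu$m at 300 K, and $\Omega=3.8\,|\epsilon|/k_BT$. At room temperature and a Fermi energy of 0.1 eV, $\Omega\approx15$. Such a tube lies on the weak coupling side, and since $\alpha\propto1/N$, wider tubes lie further in. For $\tau_\phi=\tau/4$ the leading correction in Eq. (10) is 0.8%, compared with 3.1% for a frozen lattice. The golden rule is then numerically good, and a calculation on static thermal snapshots overestimates the interference nearly fourfold.

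In a real tube several effects limit the range of the network description. We took $v_t/v_F\to0$ before $s\to\infty$, and the drift of the twiston envelopes must eventually matter in a long tube. Coulomb interactions change the power of $T$ in $\ell$ [3,4] and also break phase coherence, which Eq. (10) represents only through a model. Coupling between the tubes of a rope [1] lies outside our treatment.

The natural test is a measurement of resistance against length on one clean tube. Purewal *et al.* [25] found linear scaling with a phonon limited mean free path at high temperature, and reported exponential growth at very large lengths. Equation (15) shows that, in the limit studied here, equilibrium twistons alone cannot produce exponential growth, even with no other source of dephasing.

This conclusion relies on equilibrium. If the twistons moving in one direction are removed, the network separates into pairs of wires, each equivalent to a frozen tube, and exponential decay returns. An imbalance between the two twiston populations plays the part of the magnetic field that tunes a Hall sample between plateaus. It would be interesting to learn whether a heat current along a suspended tube can move it measurably away from this critical point.
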